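\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\relint}{{\rm rel.int}}
\newcommand{\height}{{\rm ht}}
\newcommand{\tl}[1]{\widetilde{#1}}

\begin{document}

\title{Jordan blocks of monodromies at infinity\\ and logarithmic forms}
\author{Claude}
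\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By comparing the monodromy at infinity of a polynomial with the weights of one
fiber and of one cyclic covering of $\CC^n$, we give a short proof of the
Matsui--Takeuchi formulas for its Jordan blocks. The lattice points in these
formulas appear as the exponents of explicit logarithmic forms.
\end{abstract}

\section{Introduction}\label{sec:1}

We give a short proof of the formulas of Matsui and Takeuchi \cite{M-T}, which
count the largest Jordan blocks in the monodromy at infinity of a polynomial
$f$ by lattice points of its Newton polyhedron. The idea is not to compute the
limit mixed Hodge structure. The Jordan blocks can be read off from the
ordinary weight filtrations of two fixed smooth hypersurfaces, $f(x)=c$ and
$f(x)=c+z^d$, and the largest blocks correspond to differential forms on them
which one can write down.

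Let us first fix the setting. A polynomial $f=\sum a_vx^v$ on $\CC^n$ is a
locally trivial fibration outside a finite set of values. Going once around a
circle of radius $R\gg0$ therefore defines an automorphism
$\Phi_{n-1}^{\infty}$ of $H^{n-1}(f^{-1}(R);\CC)$, the monodromy at infinity.
We write $J_k(\lambda)$ for the number of its Jordan blocks of size $k\geq1$
with eigenvalue $\lambda$. Let $\Gamma=\Gamma_{\infty}(f)$ be the convex hull
of the origin and the exponents of $f$. A face $\gamma\prec\Gamma$ is
\emph{at infinity} if $0\notin\gamma$. The polynomial $f$ is \emph{convenient}
if $\Gamma$ meets each coordinate axis outside the origin. It is
\emph{non-degenerate at infinity} if, for each face at infinity $\gamma$, the
polynomial $f_{\gamma}=\sum_{v\in\gamma}a_vx^v$ defines a smooth reduced
hypersurface of $(\CC^*)^n$. Under these two conditions Libgober--Sperber
\cite{L-S} found the eigenvalues of $\Phi_{n-1}^{\infty}$, and
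Matsui--Takeuchi \cite{M-T} its Jordan blocks.

We call a point of $\RR^n$ \emph{positive} if all its coordinates are positive,
and a face at infinity \emph{inner} if its relative interior consists of
positive points. For a face at infinity $\gamma$, let $\Delta_{\gamma}$ be the
convex hull of $\gamma\cup\{0\}$ and $M_{\gamma}$ the set of lattice points in
its linear span. The lattice height $\height(\,\cdot\,,\gamma)$ is the affine
function on this span which vanishes on $\gamma$, is positive at $0$, and maps
$M_{\gamma}$ onto $\ZZ$. Thus $d_{\gamma}=\height(0,\gamma)$ is the lattice
distance of $\gamma$ from the origin. Put $\zeta_d=\exp(2\pi\sqrt{-1}/d)$. If
$\lambda=\zeta_{d_{\gamma}}^k$ with $0<k<d_{\gamma}$, put
\begin{align*}
n(\lambda)_{\gamma}={}&\sharp\{v\in\ZZ^n\cap\relint(\Delta_{\gamma})\mid
\height(v,\gamma)=k\}\\
&+\sharp\{v\in\ZZ^n\cap\relint(\Delta_{\gamma})\mid
\height(v,\gamma)=d_{\gamma}-k\}.
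\end{align*}

\begin{theorem}[\cite{M-T}]\label{thm:1}
Let $f$ be convenient and non-degenerate at infinity, and let
$\lambda\in\CC^*\setminus\{1\}$. Then $J_k(\lambda)=0$ for $k>n$, and
\begin{enumerate}
\item $J_n(\lambda)$ is the number of inner vertices $q$ of $\Gamma$ with
$\lambda^{d_q}=1$;
\item $J_{n-1}(\lambda)=\sum_{\gamma}n(\lambda)_{\gamma}$, the sum being over
the inner edges $\gamma$ with $\lambda^{d_{\gamma}}=1$.
\end{enumerate}
\end{theorem}

For the eigenvalue $1$ the relevant lattice points lie on the boundary of
$\Gamma$. Let $\Pi_f$ be the number of positive lattice points on the
$1$-skeleton of $\Gamma$, and put
$l^*(\gamma)=\sharp(\ZZ^n\cap\relint(\gamma))$.

\begin{theorem}[\cite{M-T}]\label{thm:2}
Under the same hypotheses, $J_k(1)=0$ for $k>n-1$, and
\begin{enumerate}
\item $J_{n-1}(1)=\Pi_f$;
\item $J_{n-2}(1)=2\sum_{\gamma}l^*(\gamma)$, the sum being over the inner
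faces of dimension $2$.
\end{enumerate}
\end{theorem}

\noindent
The formulas concern blocks of positive size. For $n=1$ the monodromy permutes
$\deg f$ points cyclically and everything is clear, so we assume $n\geq2$.

The proof in \cite{M-T} has three parts. A motivic Milnor fiber at infinity is
related to the limit mixed Hodge structure and computed on a tower of blow-ups
of a toric variety. Its Hodge numbers are found by an equivariant extension of
the theory of Danilov--Khovanskii \cite{D-K}. Finally a theorem of Sabbah
(\cite{Sabbah} and the appendix of \cite{M-T}; see also \cite{D-S-2}) turns
them into numbers of Jordan blocks. Stapledon \cite{Stapledon} carried out the
first two parts by tropical geometry and weighted Ehrhart theory, and obtained
non-negative formulas for all sizes, again using Sabbah's theorem. For recent
treatments by nearby cycles see Wang \cite{Wang} for Laurent polynomials, and
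Saito \cite{Saito} and Jung--Kim--Saito--Yoon \cite{J-K-S-Y} for local
singularities.

The proof below uses none of these three parts. Besides basic toric geometry and
resolution of singularities, it quotes only Deligne's Hodge theory and the
Clemens--Schmid sequence, and the fiber over $\infty$ is never described. It
has two steps. The first is the pair of equalities
\begin{equation}\label{eq:intro}
\begin{aligned}
J_k(1)&=\dim\Gr^W_{n-1+k}H^{n-1}(\{f=c\}),\\
J_k(\lambda)&=\dim\Gr^W_{n+k}H^n(\{f=c+z^d\})_{\lambda}
\qquad(\lambda^d=1,\ \lambda\neq1)
\end{aligned}
\end{equation}
for generic $c$. The second is a residue computation of the two highest weights
of a non-degenerate hypersurface. Applied to $f$ it gives Theorem \ref{thm:2},
and applied to $f-z^d$ it gives Theorem \ref{thm:1}.

Both steps have antecedents. The first equality in \eqref{eq:intro} is a case of
a theorem of Dimca--Saito \cite[Theorem 0.3]{D-S-1}, which extends earlier work
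of Dimca and is proved there by mixed Hodge modules. We prove it directly,
together with the second one. Cyclic base change and invariant cycles at
infinity were used by Garc\'{\i}a L\'opez--N\'emethi \cite{L-N} for another
class of polynomials. Lemma \ref{lem:split} is a form of known results, see
\cite[Proposition 2]{D-S-2} for (i) and Dimca--N\'emethi \cite{D-N} for (ii).
The residue computation adapts to $\CC^n$ the description of weights by faces
given for hypersurfaces of tori by Danilov--Khovanskii \cite{D-K} and Batyrev
\cite{Batyrev}. The local analogue of Theorem \ref{thm:2} (i) is due to van
Doorn--Steenbrink \cite{vD-S}. Our contribution is the short route through
these ideas.

Section \ref{sec:2} collects the general results that we quote. The two steps
occupy Sections \ref{sec:3} and \ref{sec:4}, and the theorems follow in Section
\ref{sec:5}. Section \ref{sec:6} is a complement, showing that
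\eqref{eq:intro} also yields the formula of \cite{M-T} for blocks of any size.

\section{Preliminaries on weights and toric compactifications}\label{sec:2}

Cohomology has complex coefficients and carries Deligne's filtrations $W$ and
$F$, see \cite{Deligne} and \cite{P-S}. Morphisms of mixed Hodge structures are
strict. If $A$ is projective then $H^j(A)$ has weights $\leq j$, and it is pure
of weight $j$ if $A$ is also smooth. When $A$ is given with an automorphism of
finite order, a subscript $\lambda$ denotes the $\lambda$-eigenspace of the
pull-back. If $A$ is smooth of dimension $m$, the Hodge types $(p,q)$ of
$H^m(A)$ satisfy $p,q\leq m\leq p+q$, and Poincar\'e duality followed by
complex conjugation gives
\begin{equation}\label{eq:PD}
\dim\Gr^W_{m+k}H^m(A)_{\lambda}=\dim\Gr^W_{m-k}H^m_c(A)_{\lambda}.
\end{equation}

Let $Z$ be smooth projective of dimension $m$, and let $B=\bigcup B_i$ be a
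union of smooth divisors with normal crossings. Write $B^{(k)}$ for the
disjoint union of their $k$-fold intersections. By \cite[II, 3.2.13]{Deligne}
we have $F^mH^m(Z\setminus B)=H^0(Z;\Omega^m_Z(B))$, and the residue embeds
$\Gr^W_{m+k}H^m(Z\setminus B)$ in the cokernel of the Gysin map
$H^{m-k-2}(B^{(k+1)})\to H^{m-k}(B^{(k)})$. This has the following standard
consequence.

\begin{lemma}\label{lem:res}
Let $k\geq1$. A section $\omega$ of the line bundle $\Omega^m_Z(B)$ lies in
$W_{m+k-1}$ if and only if it vanishes on $B^{(k)}$.
\end{lemma}

\begin{proof}
We use descending induction, the case $k>m$ being trivial. By induction either
condition implies that $\omega$ vanishes on $B^{(k+1)}$, so that locally it is
a sum of forms with at most $k$ logarithmic poles. Its class in $\Gr^W_{m+k}$
is then represented by its residue $\omega|_{B^{(k)}}$, a holomorphic
$(m-k)$-form on $B^{(k)}$. The image of the Gysin map has no component of type
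$(m-k,0)$, so this class is zero exactly when the residue is zero.
\end{proof}

Next let $\overline Y$ be a smooth projective variety and
$p\colon\overline Y\to\PP^1$ a surjective morphism, smooth over a Zariski open
set $C\subset\CC$. Fix $t\in C$ and $m\geq0$, and put $H=H^m(p^{-1}(t))$ and
$Y_{\infty}=p^{-1}(\infty)$.

\begin{theorem}[{Deligne \cite[II, 4.1.1 and 4.2.6]{Deligne}}]\label{thm:D}
The representation $H$ of $\pi_1(C,t)$ is semisimple, and its invariant part is
the image of $H^m(\overline Y)$.
\end{theorem}

Let $T$ be the monodromy of $H$ along a large circle. The \emph{monodromy
filtration} of $H$ gives to the vectors of each Jordan chain of length $k$, in
any Jordan basis of $T$, the weights $m+1-k,\ m+3-k,\ldots,m-1+k$, starting
with the eigenvector. It does not change if $T$ is replaced by a power $T^d$,
$d\geq1$.

\begin{theorem}[Clemens \cite{Clemens}, Schmid \cite{Schmid}]\label{thm:CS}
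The eigenvalues of $T$ are roots of unity. Specialization gives an exact
sequence of mixed Hodge structures
\[
H^m_{Y_{\infty}}(\overline Y)\longrightarrow H^m(Y_{\infty})
\overset{\rm sp}{\longrightarrow}\Ker(T-1\,|\,H)\longrightarrow0,
\]
where the first map is the composite through $H^m(\overline Y)$ and the weights
of the last term are induced by the monodromy filtration.
\end{theorem}

\noindent
No condition on $Y_{\infty}$ is required. For this form of the theorem see
\cite[(1.1) and Theorem 1.1]{K-L}.

From now on $f$ is convenient and non-degenerate at infinity, and $m=n-1\geq1$.
Subtracting a generic constant changes neither $\Gamma$ nor
$\Phi_{n-1}^{\infty}$, so we assume:
\begin{equation}\label{eq:N}
\text{$f(0)\neq0$, and $0$ is a regular value of $f$ on $\CC^n$ and on each
coordinate subspace.}
\end{equation}
By convenience, $\RR^n_+$ is the cone of the dual fan of $\Gamma$ attached to
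the vertex $0$. Choose a smooth projective subdivision $\Sigma$ of this fan
which keeps the cone $\RR^n_+$ (see \cite[Theorem 11.1.9]{C-L-S}). Its toric
variety $X$ contains $\CC^n$, and $D=X\setminus\CC^n$ is a normal crossing
divisor. For $\sigma\in\Sigma$ let $O_{\sigma}$ be the corresponding orbit and
$\gamma(\sigma)$ the face of $\Gamma$ on which the vectors of $\relint(\sigma)$
take their minimum. Then $\dim\gamma(\sigma)\leq n-\dim\sigma$, and
$O_{\sigma}\subset D$ if and only if $\gamma(\sigma)$ is at infinity. If $q$ is
a vertex of $\gamma(\sigma)$, then $\Gamma-q\subset\sigma^{\vee}$. Hence for
every polynomial $g$ with exponents in $\Gamma$,
\begin{equation}\label{eq:chart}
\text{$x^{-q}g$ is regular near $O_{\sigma}$, and its restriction to
$O_{\sigma}$ is $x^{-q}g_{\gamma(\sigma)}$.}
\end{equation}
Take $g=f-t$ and $O_{\sigma}\subset D$. The restriction is
$x^{-q}f_{\gamma(\sigma)}$, which is independent of $t$ and defines a smooth
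reduced hypersurface of $O_{\sigma}$. So $x^{-q}(f-t)$ is a local equation of
the closure $Z_t$ of $f^{-1}(t)$ in $X$, the hypersurface $Z_t$ is smooth along
$D$ and transversal to the orbits in $D$, and $B=Z_t\cap D$ does not depend on
$t$. We put $Z=Z_0$ and $U=f^{-1}(0)=Z\setminus B$.

\section{Monodromies at infinity and weights of fibers}\label{sec:3}

In this section we prove \eqref{eq:intro}. For $d\geq1$ consider
\[
\tl U=\{(x,z)\in\CC^{n+1}\mid f(x)=z^d\},
\]
with the automorphism $z\mapsto\zeta_dz$. It is smooth by \eqref{eq:N}.

\begin{theorem}\label{thm:weights}
For every $k\geq1$ we have
\begin{enumerate}
\item $J_k(1)=\dim\Gr^W_{m+k}H^m(U)$;
\item $J_k(\lambda)=\dim\Gr^W_{n+k}H^n(\tl U)_{\lambda}$ if $\lambda^d=1$ and
$\lambda\neq1$.
\end{enumerate}
\end{theorem}

Let $C\ni0$ be the set of regular values of $f$, and put
\begin{equation}\label{eq:Y}
Y_d=\{(x,z)\in X\times\CC\mid x\in Z_{z^d}\}=\tl U\sqcup(B\times\CC).
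\end{equation}
This variety is smooth, because $\tl U$ is smooth and each $Z_t$ is smooth
along $B$. The projection $Y_d\to\CC$ is projective, and smooth over
$C_d=\{z\mid z^d\in C\}$. An equivariant resolution of the closure of $Y_d$ in
$X\times\PP^1$ gives a smooth projective
$\overline Y_d=Y_d\sqcup Y_{\infty}$ over $\PP^1$, to which the automorphism
$z\mapsto\zeta_dz$ extends.

For $d=1$ we have $\tl U=\CC^n$, and the projection $Y_1\to\CC$ extends $f$.
Taking proper direct images in \eqref{eq:Y}, we see that the exact sequence of
mixed Hodge structures
\begin{equation}\label{eq:seq}
H^{m-1}(Z)\longrightarrow H^{m-1}(B)\longrightarrow H^m_c(U)
\overset{\iota}{\longrightarrow}H^m(Z)\longrightarrow H^m(B)
\end{equation}
is also a sequence of representations of $\pi=\pi_1(C,0)$, with trivial action
on the cohomology of $B$. Let $T\in\pi$ be a loop which goes out to a large
circle, runs once around it, and returns. By Poincar\'e duality, $T$ acts on
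$H^m_c(U)$ as the transpose of $(\Phi_{n-1}^{\infty})^{\pm1}$. It is real, and
its eigenvalues are roots of unity by \eqref{eq:seq} and Theorem \ref{thm:CS}.
Hence $J_k(\lambda)$ also counts the Jordan blocks of $T$ on $H^m_c(U)$. Put
$V=\Img\iota$ and $I=H^m(Z)^{\pi}$.

\begin{lemma}\label{lem:split}
We have
\begin{enumerate}
\item $H^m(Z)=I\oplus V$;
\item $\Ker(T-1\,|\,H^m_c(U))=\Ker\iota=W_{m-1}H^m_c(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The orthogonal $V^{\perp}$ for the cup product is dual to
$H^m(Z)/V\subset H^m(B)$, so $V^{\perp}\subset I$. By duality, $V^{\perp}$ is
also the kernel of $H^m(Z)\to H^m(U)$. A class in $I$ extends to
$Y_1\supset\CC^n$ by Theorem \ref{thm:D}, so its restriction to $U$ comes from
$H^m(\CC^n)=0$. Thus $V^{\perp}=I$. By semisimplicity, $I$ has a $\pi$-stable
complement $V'$, and $V'$ admits no non-zero invariant linear form. Hence
$V'\subset I^{\perp}=V$, and the dimensions are equal.

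(ii) By \eqref{eq:seq}, $\Ker\iota$ is fixed by $T$ and has weights $\leq m-1$,
while $V$ is pure of weight $m$. It remains to show that $\iota(\alpha)=0$ if
$T\alpha=\alpha$. Such an $\alpha$ defines a section of the sheaf
$R^mf_!\CC$ outside a large disc. The obstruction to extending it over $\CC$
lies in $H^1_c(\CC;R^mf_!\CC)$. The Leray spectral sequence
$H^i_c(\CC;R^jf_!\CC)\Rightarrow H^{i+j}_c(\CC^n)$ has only the columns
$i=0,1,2$, so this group is a subquotient of $H^n_c(\CC^n)=0$. Therefore
$\alpha$ is $\pi$-invariant, and $\iota(\alpha)\in I\cap V=0$.
\end{proof}

\begin{lemma}\label{lem:blocks}
If $\lambda^d=1$, the number of Jordan blocks of $T$ on $V$ of size $k\geq1$
with eigenvalue $\lambda$ is $\dim\Gr^W_{n-k}H^n_c(Y_d)_{\lambda}$.
\end{lemma}

\begin{proof}
In the exact sequence
\[
H^m(\overline Y_d)\longrightarrow H^m(Y_{\infty})\longrightarrow H^n_c(Y_d)
\longrightarrow H^n(\overline Y_d)
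\]
the second term has weights $\leq m$ and the last is pure of weight $m+1$. So
$W_mH^n_c(Y_d)$ is the cokernel of the first map. The monodromy at infinity of
$Y_d$ is $T^d$. By Theorem \ref{thm:CS}, ${\rm sp}$ maps $H^m(Y_{\infty})$ onto
$\Ker(T^d-1\,|\,H^m(Z))$, and its kernel lies in the image of
$H^m(\overline Y_d)$. The map $\pi_1(C_d,0)\to\pi$ is onto, since $0$ has only
one preimage under $z\mapsto z^d$ and so loops based at $0$ lift to loops.
Hence the image of $H^m(\overline Y_d)$ in $H^m(Z)$ is $I$, by Theorem
\ref{thm:D}. With Lemma \ref{lem:split} (i) we obtain filtered isomorphisms
\[
W_mH^n_c(Y_d)\simeq\Ker(T^d-1\,|\,H^m(Z))/I\simeq\Ker(T^d-1\,|\,V).
\]
The map ${\rm sp}$ sends a class to a flat section $s(z)\in H^m(Z_{z^d})$
defined for $|z|\gg0$, and our automorphism replaces $s(z)$ by $s(\zeta_dz)$.
Along the arc from $z$ to $\zeta_dz$ the value $z^d$ makes one full turn, so
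the automorphism acts on the right-hand side as $T$. The $\lambda$-eigenspace
is therefore $\Ker(T-\lambda\,|\,V)$. Each Jordan block of size $k$ contributes
to it one line, of weight $m+1-k=n-k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
By Lemma \ref{lem:split} (ii) we have $V\simeq H^m_c(U)/\Ker(T-1)$. Passing from
$H^m_c(U)$ to $V$ thus shortens each block with eigenvalue $1$ by one, and
leaves the other blocks unchanged.

Let $\lambda\neq1$. The rotation $z\mapsto\zeta_dz$ acts trivially on
$H^*_c(B\times\CC)$, so
$H^n_c(Y_d)_{\lambda}\simeq H^n_c(\tl U)_{\lambda}$ by \eqref{eq:Y}. Now (ii)
follows from Lemma \ref{lem:blocks} and \eqref{eq:PD}.

For (i) take $d=1$. Since $H^n_c(\CC^n)=H^{n+1}_c(\CC^n)=0$, we have
$H^n_c(Y_1)\simeq H^n_c(B\times\CC)\simeq H^{m-1}(B)(-1)$. For $k\geq2$, Lemma
\ref{lem:blocks} and \eqref{eq:seq} give
\[
J_k(1)=\dim\Gr^W_{n-k+1}H^n_c(Y_1)=\dim\Gr^W_{m-k}H^{m-1}(B)
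=\dim\Gr^W_{m-k}H^m_c(U),
\]
because $H^{m-1}(Z)$ and $H^m(Z)$ have no weight below $m-1$. The two outer
terms agree for $k=1$ as well, since
$\sum_{k\geq1}J_k(1)=\dim W_{m-1}H^m_c(U)$ by Lemma \ref{lem:split} (ii). We
conclude by \eqref{eq:PD}.
\end{proof}

\section{Logarithmic forms on a fiber}\label{sec:4}

We now determine the highest weights of $H^m(U)$. Let $L$ be the span of the
monomials $x^v$, where $v$ runs over the positive lattice points of $\Gamma$.
For $g\in L$ define an $m$-form on $U$ by
\[
\omega_g=\Res_U\Bigl(\frac gf\,\frac{dx}x\Bigr),\qquad
\frac{dx}x=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_n}{x_n}.
\]

\begin{proposition}\label{prp:forms}
The map $g\mapsto\omega_g$ is an isomorphism from $L$ to $F^mH^m(U)$. For
$1\leq j\leq m$, the class of $\omega_g$ lies in $W_{2m-j}$ if and only if no
exponent of $g$ lies on the $j$-skeleton of $\Gamma$.
\end{proposition}

\begin{proof}
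Let $E$ be the closure of $\{x_1\cdots x_n=0\}$ in $X$. The form $dx/x$
trivializes $\Omega^n_X(D+E)$, so $\Omega^n_X(D)\simeq\cO_X(-E)$. This sheaf
has $H^0=H^1=0$, because $E$ is reduced and connected and $H^1(X;\cO_X)=0$.
Hence the residue sequence
\[
0\longrightarrow\Omega^n_X(D)\longrightarrow\Omega^n_X(D+Z)\longrightarrow
\Omega^m_Z(B)\longrightarrow0
\]
gives $H^0(X;\Omega^n_X(D+Z))\simeq F^mH^m(U)$. On the torus, a section of
$\Omega^n_X(D+Z)$ is $(g/f)\,dx/x$ for a Laurent polynomial $g$. Along the
toric divisor with primitive vector $\rho$, the order of $f$ is
$\min_{\Gamma}\rho$. So the condition on $g$ is that its exponents satisfy
$\langle\rho,v\rangle\geq\min_{\Gamma}\rho$ for all $\rho$, with strict
inequality when $\rho$ is a coordinate vector. This means $g\in L$, and proves
the first assertion.

Put $k=n-j$, and let $\Sigma_k$ be the set of $k$-dimensional cones of $\Sigma$
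which contain no coordinate vector. By transversality, the sets
$Z\cap O_{\sigma}$ with $\sigma\in\Sigma_k$ form a dense subset of $B^{(k)}$.
Let $\sigma\in\Sigma_k$, and let $q$ be a vertex of $\gamma=\gamma(\sigma)$.
Near $O_{\sigma}$ the form $(x^q/f)\,dx/x$ generates $\Omega^n_X(D+Z)$, so
$\omega_g$ is $x^{-q}g$ times a generator of $\Omega^m_Z(B)$. By
\eqref{eq:chart} and the reducedness of $f_{\gamma}$, the section $\omega_g$
vanishes on $Z\cap O_{\sigma}$ if and only if $f_{\gamma}$ divides $g_{\gamma}$
as a Laurent polynomial. The quotient is then constant, since Newton polytopes
add under multiplication and that of $f_{\gamma}$ is all of $\gamma$. Lemma
\ref{lem:res} now shows that
\begin{equation}\label{eq:crit}
\omega_g\in W_{2m-j}\iff g_{\gamma(\sigma)}\in\CC f_{\gamma(\sigma)}
\ \text{ for all }\sigma\in\Sigma_k.
\end{equation}
If $g$ has no exponent on the $j$-skeleton, the right-hand side holds because
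$\dim\gamma(\sigma)\leq j$.

Conversely, assume the right-hand side of \eqref{eq:crit}, and let $\gamma$ be
any $j$-dimensional face of $\Gamma$. If $\gamma$ lies in a coordinate
hyperplane, then $g_{\gamma}=0$. If not, its $k$-dimensional dual cone contains
no coordinate vector, so $\gamma=\gamma(\sigma)$ for some $\sigma\in\Sigma_k$.
In both cases $g_{\gamma}\in\CC f_{\gamma}$. Write $g=\sum b_vx^v$ and consider
the ratios $b_q/a_q$ at the vertices $q$ of $\Gamma$, recalling that
$a_0\neq0$. Every edge lies in a $j$-dimensional face, so the ratios at its two
ends agree. The $1$-skeleton is connected and $b_0=0$, so all the ratios
vanish. Hence $g_{\gamma}=0$ for every $j$-dimensional face $\gamma$.
\end{proof}

Put $H^{m,r}(U)=(F^m\cap W_{m+r})/(F^m\cap W_{m+r-1})$. Since the Hodge types of
$H^m(U)$ satisfy $p,q\leq m$, there is no weight above $2m$, and
\begin{equation}\label{eq:top}
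\Gr^W_{2m}H^m(U)=H^{m,m}(U),\qquad
\Gr^W_{2m-1}H^m(U)=H^{m,m-1}(U)\oplus\overline{H^{m,m-1}(U)}.
\end{equation}
The cases $j=1,2$ of Proposition \ref{prp:forms} give bases of these spaces.

\begin{corollary}\label{cor:basis}
The forms $\omega_{x^v}$, for the positive lattice points $v$ on the
$1$-skeleton of $\Gamma$, give a basis of $H^{m,m}(U)$. If $m\geq2$, those for
the lattice points $v$ in the relative interiors of the inner $2$-dimensional
faces give a basis of $H^{m,m-1}(U)$.
\end{corollary}

\section{Combinatorial formulas for the largest blocks}\label{sec:5}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Theorem \ref{thm:weights} (i), the blocks of sizes $n-1$ and $n-2$ are
counted by the weights $2m$ and $2m-1$ of $H^m(U)$, and there is no larger
block. Now apply \eqref{eq:top} and Corollary \ref{cor:basis}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
If $\lambda$ is not a root of unity, all the numbers in question vanish.
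Otherwise choose $d$ divisible by all the $d_{\gamma}$ and such that
$\lambda^d=1$, and put $\tl f=f(x)-z^d$. Its Newton polyhedron at infinity
$\tl\Gamma$ is the pyramid over $\Gamma$ with apex $a=(0,\ldots,0,d)$. The faces
at infinity of $\tl\Gamma$ are $a$, the faces at infinity $\gamma$ of $\Gamma$,
and the pyramids $\tl\gamma$ over them with apex $a$. As $\partial z^d/\partial
z\neq0$ for $z\neq0$, the convenient polynomial $\tl f$ is non-degenerate at
infinity and satisfies \eqref{eq:N}. So Section \ref{sec:4} applies to
$\tl U=\tl f^{-1}(0)$, with $n$ in place of $m$.

The inner faces of $\tl\Gamma$ are the $\tl\gamma$ with $\gamma$ inner; in
particular there is no inner vertex. The affine map
\begin{equation}\label{eq:lift}
v\longmapsto\tl v=\Bigl(v,\ \frac d{d_{\gamma}}\,\height(v,\gamma)\Bigr)
\end{equation}
identifies $\Delta_{\gamma}$ with $\tl\gamma$ and is a bijection on lattice
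points. The automorphism $z\mapsto\zeta_dz$ fixes $\tl f$ and $dz/z$, so it
multiplies the form with exponent $\tl v$ by
$\zeta_{d_{\gamma}}^{\height(v,\gamma)}$. Thus for $i=0,1$ Corollary
\ref{cor:basis} gives
\begin{equation}\label{eq:count}
\dim H^{n,n-i}(\tl U)_{\lambda}
=\sum_{\substack{\gamma\ {\rm inner}\\ \dim\gamma=i}}
\sharp\bigl\{v\in\ZZ^n\cap\relint(\Delta_{\gamma})\bigm|
\zeta_{d_{\gamma}}^{\height(v,\gamma)}=\lambda\bigr\}.
\end{equation}
By Theorem \ref{thm:weights} (ii) and \eqref{eq:top}, we have $J_k(\lambda)=0$
for $k>n$ and
\[
J_n(\lambda)=\dim H^{n,n}(\tl U)_{\lambda},\qquad
J_{n-1}(\lambda)=\dim H^{n,n-1}(\tl U)_{\lambda}
+\dim H^{n,n-1}(\tl U)_{\overline\lambda}.
\]
The heights in \eqref{eq:count} lie strictly between $0$ and $d_{\gamma}$, so
the second equality is (ii). For a vertex $q$, each of the heights
$1,\ldots,d_q-1$ occurs exactly once, so the first equality is (i).
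\end{proof}

\section{Jordan blocks of arbitrary sizes}\label{sec:6}

The proofs of Theorems \ref{thm:1} and \ref{thm:2} are complete. We end by
deriving from Theorem \ref{thm:weights} the general formula of
\cite[Section 5]{M-T}. For a variety $A$ with an automorphism of finite order,
put
\[
w(A)=\sum_{j,r}(-1)^j\,[\Gr^W_rH^j(A)]\,u^r,
\]
a polynomial in $u$ whose coefficients are virtual representations. Define
$w_c(A)$ in the same way with compact supports. For a face $\gamma$, let
$s_{\gamma}$ be the dimension of the smallest coordinate subspace containing
it. If $\gamma$ is at infinity, let
$Z^*_{\Delta_{\gamma}}=\{f_{\gamma}=1\}\subset\Spec\CC[M_{\gamma}]$, with the
automorphism $x^v\mapsto\zeta_{d_{\gamma}}^{\height(v,\gamma)}x^v$. Put
$\langle k\rangle=1+u^2+\cdots+u^{2k-2}$ and
\[
P=(-1)^m\sum_{\gamma\ \text{at infinity}}
(1-u^2)^{s_{\gamma}-\dim\gamma-1}\,w_c(Z^*_{\Delta_{\gamma}}).
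\]

\begin{theorem}\label{thm:all}
We have $P_{\lambda}=\sum_kJ_k(\lambda)u^{n-k}\langle k\rangle$ for
$\lambda\neq1$, and
$P_1=(-1)^mu^{2m}+\sum_kJ_k(1)u^{m-k}\langle k\rangle$.
\end{theorem}

\noindent
So the number of blocks of size $\geq k$ is the sum of the coefficients of
$u^{n-2+k}$ and $u^{n-1+k}$ in $P_{\lambda}$ if $\lambda\neq1$, and of
$u^{n-2-k}$ and $u^{n-1-k}$ if $\lambda=1$. This is the form given in
\cite{M-T}.

\begin{proof}
For any face $\gamma\prec\Gamma$, let $Z^*_{\gamma}$ be the hypersurface defined
by $f_{\gamma}$ in the torus whose characters are the lattice vectors parallel
to $\gamma$. By \eqref{eq:N}, $Z$ is transversal to all the orbits of $X$, and
$Z\cap O_{\sigma}$ is the product of $Z^*_{\gamma(\sigma)}$ and a torus of
dimension $r_{\sigma}=n-\dim\sigma-\dim\gamma(\sigma)$. The weight spectral
sequence gives
\begin{align*}
w(U\cap(\CC^*)^n)&=\sum_{\sigma}(-u^2)^{\dim\sigma}w_c(Z\cap\overline{O_{\sigma}})
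=\sum_{\sigma}(1-u^2)^{\dim\sigma}w_c(Z\cap O_{\sigma})\\
&=\sum_{\gamma\prec\Gamma}(1-u^2)^{n-\dim\gamma}w_c(Z^*_{\gamma}).
\end{align*}
In the last step we used $w_c(\CC^*)=u^2-1$ and Euler's relation
$\sum_{\gamma(\sigma)=\gamma}(-1)^{r_{\sigma}}=1$ for the subdivided open dual
cone of $\gamma$. The same formula holds in each coordinate torus $(\CC^*)^S$,
$S\subset\{1,\ldots,n\}$. By Poincar\'e duality and the additivity of $w_c$ we
have $w(U)=\sum_Su^{2(n-\sharp S)}w(U\cap(\CC^*)^S)$. The binomial theorem then
gives $w(U)=\sum_{\gamma}(1-u^2)^{s_{\gamma}-\dim\gamma}w_c(Z^*_{\gamma})$. The
faces containing $0$ contribute $w_c(U)$, so that
\begin{equation}\label{eq:delta}
\delta(U):=\frac{w(U)-w_c(U)}{1-u^2}
=\sum_{\gamma\ \text{at infinity}}(1-u^2)^{s_{\gamma}-\dim\gamma-1}\,
w_c(Z^*_{\gamma}).
\end{equation}

Choose $d$ as in Section \ref{sec:5}. Formula \eqref{eq:delta} holds for
$\tl U$ equivariantly, because translations act trivially on the cohomology of
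a torus. We have $Z^*_a=\emptyset$ and
$s_{\tl\gamma}-\dim\tl\gamma=s_{\gamma}-\dim\gamma$. Moreover the map
$v\mapsto\tl v-a$ from \eqref{eq:lift} turns $f_{\gamma}-1$ into
$z^{-d}(f_{\gamma}-z^d)$ and identifies $Z^*_{\Delta_{\gamma}}$ with
$Z^*_{\tl\gamma}$ equivariantly. Hence
\[
(-1)^mP=\delta(\tl U)-\delta(U).
\]
By Broughton \cite{Broughton}, the fibers of a convenient polynomial which is
non-degenerate at infinity have reduced cohomology only in the middle degree.
So Theorem \ref{thm:weights} and \eqref{eq:PD} give
\begin{align*}
\delta(U)&=\langle m\rangle-(-1)^m\sum_kJ_k(1)u^{m-k}\langle k\rangle,\\
\delta(\tl U)_{\lambda}&=(-1)^m\sum_kJ_k(\lambda)u^{n-k}\langle k\rangle
\qquad(\lambda\neq1).
\end{align*}
Finally $\delta(\tl U)_1=\langle n\rangle$, since the quotient of $\tl U$ by its
automorphism is $\CC^n$. The theorem follows.
\end{proof}

\end{document}
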